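\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,tikz-cd}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Conf}{\mathrm{C}}
\newcommand{\uA}{\underline{A}}
\DeclareMathOperator*{\colim}{colim}

\title[Duality for compact Lie groups and arbitrary coefficients]
{Equivariant nonabelian Poincar\'e duality for compact Lie groups and arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

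\begin{document}

\begin{abstract}
Let $G$ be a compact Lie group and $M$ a smooth $G$-manifold, not necessarily
framed. We study factorization homology built from tubular neighborhoods of
orbits, and its scanning map to the compactly supported sections of a delooping
sheaf on $M/G$. We prove equivariant nonabelian Poincar\'e duality (eNPD) for
manifolds with boundary: scanning is an equivalence provided the coefficients
are grouplike along those positive-dimensional strata that miss the boundary.
No condition is needed along the other strata. This yields a group completion
theorem for open $G$-manifolds that need not be products with $\bR$.
For finite $G$ and $V$-framed $M$, our map recovers Zou's scanning map on fixed
points. If no fixed set has a circle component, we determine exactly when
Zou's map is a weak $G$-equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

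\subsection{Nonabelian Poincar\'e duality: history}
A scanning map compares factorization homology with a space of compactly
supported sections. Non-equivariantly, there are three kinds of theorems about it.
It is an equivalence for connected, and more generally grouplike, coefficients
\cite{Sal,HA,AF15}. The hypothesis on the coefficients can be dropped if
particles may vanish at a boundary; this idea goes back to \cite{McD,Bod,Sal}.
Finally, on an open manifold it becomes a homology equivalence after
stabilization, by McDuff \cite{McD} for configuration spaces and by Miller
\cite{Mil} for general coefficients.

Now let $G$ be finite, $V$ a $G$-representation and $M$ a $V$-framed manifold,
so that $\mathrm{T}M\cong M\times V$. For an algebra $A$ over a model
$\mathrm{D}_V$ of the little $V$-disks monad, Zou \cite{Zou} constructs a $G$-map
\begin{equation}\label{eq:zou}
p_M:\ \int_MA=\B(\mathrm{D}_M,\mathrm{D}_V,A)\longrightarrow \Map_*(M^+,\B^VA).
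\end{equation}
The main theorem of \cite{Zou}, which rests on Rourke--Sanderson \cite{RS}, says
that $p_M$ is a weak $G$-equivalence when $A$ is $G$-connected, a weak group
completion when $M$ is a product with $\bR$, and a homological group completion
when $M$ is a product with $\bR^2$.
Hahn--Horev--Klang--Wilson--Zou \cite{HHKWZ} prove duality for $A=\Omega^VY$ when
each $Y^H$ is $(\dim V^H-1)$-connected. Juran \cite{Jur} shows that these are
exactly the grouplike algebras, and that $A\to\Omega^V\B^VA$ is always the
universal map to a grouplike algebra.

These results assume that $G$ is finite and $M$ is $V$-framed. For coefficients
that are not grouplike, they also assume that $M$ is $V$ or a product with $\bR$.
Our aim is to prove all three kinds of theorems without these assumptions.

\subsection{The definition of factorization homology}
The construction \eqref{eq:zou} has to be changed when $\dim G>0$. For example,
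let $G=S^1$ act on $M=S^1$ by translation, with $V=\bR$. There are no nonempty
finite invariant subsets of $M$, so the $G$-fixed points of \eqref{eq:zou} give
the map $*\to\B^VA$. We therefore use orbits in place of points, as Caruso--Waner
\cite{CW} do in their stable approximation theorem.

Let $G$ be a compact Lie group and $X=M/G$. A \emph{stratum} is a connected
component of the set of orbits of a given type. A \emph{tube} is the image in $X$
of a tubular neighborhood $G\times_HW$ of an orbit. Our coefficients are
\emph{disk algebras on $M$} (Definition~\ref{defn:algebra}). A disk algebra $A$
assigns a space to each finite disjoint union of tubes, takes disjoint unions to
products, and is locally constant. The factorization homology $\int_MA$ is the
homotopy colimit of $A$. Let $N\subset M$ be a \emph{domain}, by which we mean a
locally closed invariant submanifold with boundary of codimension zero. Allowing
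tubes to disappear at $\partial N$ gives a relative version
$\int_{(N,\partial N)}A$.

These spaces play the role of $G$-fixed points. An algebra $A$ as in
\eqref{eq:zou} gives a disk algebra whose factorization homology is $(\int_MA)^G$
(Proposition~\ref{prop:compare}). The other fixed points are obtained by
restricting to subgroups.

\subsection{Main results}
In Section~\ref{sec:scanning} we associate to every disk algebra $A$ a sheaf
$\B A$ of based spaces on $X$ and a scanning map $p$ to its compactly supported
sections. If $\tau$ is a tube centered on a stratum $S$ of positive dimension,
then $\pi_0A(\tau)$ is a monoid. We call $A$ \emph{grouplike along $S$} if this
monoid becomes a group after discarding everything that lies off $S$
(Definition~\ref{defn:grouplike}). In particular, this holds if $\pi_0A(\tau)$
is a group.

\begin{thm}[eNPD; Theorem~\ref{thm:NPD} and Corollary~\ref{cor:domain}]
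\label{thm:intro1}
Let $G$ be a compact Lie group, $M$ a smooth $G$-manifold, $A$ a disk algebra on
$M$ and $N\subset M$ a domain. Suppose that $A$ is grouplike along each
positive-dimensional stratum of $N/G$ that is disjoint from $\partial N/G$. Then
\[
p:\ \int_{(N,\partial N)}A\longrightarrow\Gamma_c(N/G;\B A)
\]
is a weak equivalence.
\end{thm}

The case $N=M$ is duality for grouplike coefficients. If every stratum of positive
dimension reaches the boundary, the theorem holds for all $A$. This lets us
describe scanning on open manifolds.

\begin{thm}[Theorem~\ref{thm:grp} and Corollary~\ref{cor:grp}]\label{thm:intro2}
Under the hypothesis of Theorem~\ref{thm:intro1}, let $N^\circ$ be the interior of
$N$, and let $R=\int_{\partial N\times\bR}A$ act on $Q=\int_{N^\circ}A$ through a
collar. Then scanning on $N^\circ$ is equivalent to the canonical map
\[
Q\longrightarrow \B(Q,R,\Omega\B R).
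\]
If $R$ is homotopy commutative, it induces an isomorphism with field coefficients
\[
H_*(Q)[\pi_0(R)^{-1}]\cong H_*\big(\Gamma_c(N^\circ/G;\B A)\big).
\]
\end{thm}

The delooping can be identified for the algebras that come from mapping spaces.

\begin{thm}[Theorem~\ref{thm:sections} and Example~\ref{exmp:sections}]
\label{thm:intro3}
Let $Y$ be a non-degenerately based $G$-space. Suppose that $Y^{G_m}$ is
$(d-1)$-connected whenever the orbit of $m\in M$ lies in a $d$-dimensional stratum.
Let $A$ be the disk algebra of compactly supported $G$-maps to $Y$. Then
$\int_MA\simeq\Map_*(M^+,Y)^G$.
\end{thm}

We always have $d\le\dim(\mathrm{T}_mM)^{G_m}$. So for $V$-framed $M$, the
connectivity hypothesis of \cite{HHKWZ} suffices, for $G$ and all its closed
subgroups. Returning to finite groups, we obtain the following.

\begin{thm}[Proposition~\ref{prop:compare} and Theorem~\ref{thm:finite}]
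\label{thm:intro4}
Let $G$, $M$ and $A$ be as in \eqref{eq:zou}, with $A$ non-degenerately based.
\begin{enumerate}
\item Theorems~\ref{thm:intro1} and~\ref{thm:intro2} apply to all fixed points of
Zou's scanning map. For the group $G$, the target in Theorem~\ref{thm:intro1} is
$\Map_*(N^+,\B^VA)^G$.
\item Suppose that no fixed set $M^H$ has a circle as a component. Then $p_M$ is a
weak $G$-equivalence if and only if $\pi_0(A^H)$ is a group for every $H$ with
$M^H\neq\varnothing$ and $V^H\ne0$.
\end{enumerate}
\end{thm}

For example, let $C_2$ act by $y\mapsto-y$ on a smooth affine complex curve
$M=\{y^2=f(x)\}$ with $f$ of odd degree. The form $dx/y$ gives a $V$-framing, where
$V$ is twice the sign representation. Although $V$ has no trivial summand,
Corollary~\ref{cor:grp} shows that for every $A$ as above
\[
H_*\Big(\big(\textstyle\int_MA\big)^{C_2}\Big)[\pi_0(A)^{-1}]\cong
H_*\big(\Map_*(M^+,\B^VA)^{C_2}\big).
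\]

The proof of Theorem~\ref{thm:intro1} goes as follows. Both sides make sense on
every locally closed subset of $X$, and they agree on points by construction.
A gluing lemma shows that if they agree on an open subset and on its complement,
then they agree on the union. So we may triangulate $X$ and work one open simplex
at a time. The grouplike condition is needed only for simplices of top dimension
in their stratum. If the stratum reaches the boundary, each top simplex can be
paired with one of its faces, and on such a pair both sides are contractible.

\subsection{Comparison to other work}
We do not use the duality or approximation theorems of \cite{RS,Zou,HHKWZ,Jur}.
For finite $G$ and an algebra that is grouplike at every subgroup, the ``if''
part of Theorem~\ref{thm:intro4}(2) is known in the $\infty$-categorical model, by
combining \cite{HHKWZ} and \cite{Jur}. For finite $G$, what we add is the theorem
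with boundary, group completion on general open manifolds, the converse, and the
removal of the framing. For trivial $G$, the homological part of
Theorem~\ref{thm:intro2} is a form of Miller's theorem \cite{Mil}.

The closest work on the stratified side is by Ayala--Francis--Tanaka
\cite[\S3.4]{AFT}. They prove duality on conically smooth stratified spaces for
algebras of compactly supported sections, under a connectivity condition on each
stratum. Theorem~\ref{thm:intro3} is the analogue of their result for orbit spaces.
Theorems~\ref{thm:intro1} and~\ref{thm:intro2} start instead from an abstract
algebra, which need not be of that form.

Several of our tools are borrowed. Disk algebras are a version of the locally
constant factorization algebras of \cite[\S5.5]{HA} and \cite{AFT}, and the use of
the Seifert--van Kampen theorem to study them is Lurie's. Related relative
theories and Verdier-type dualities appear in \cite{AF21,Mat}. Separating
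configurations by orbit type is classical \cite{Hau,RS}, and flexible sheaves are
due to Gromov \cite{Gro}. The action of the factorization homology of a link, which
underlies our gluing lemma, is also central in \cite{Jur}.

We point out two limits of our results. For $\dim G>0$ we treat one closed subgroup
at a time, and do not assemble abstract disk algebras for different subgroups into
a $G$-space. We also do not decide whether circles must be excluded in
Theorem~\ref{thm:intro4}(2).

\subsection{Notations}
\begin{itemize}
\item $G$ is a compact Lie group, $M$ is a second countable smooth $G$-manifold
without boundary, and $X=M/G$. The preimage of $U\subset X$ in $M$ is
$\widetilde U$.
\item ``Equivalence'' means weak equivalence. Colimits of diagrams of spaces,
pushouts and cartesian squares are meant in the homotopy sense. Diagrams are
modeled by simplicial sets when convenient.
\item An \emph{open pair} $(U,U')$ consists of open sets $U'\subset U\subset X$.
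\end{itemize}

\section{Preliminaries on orbit spaces and sheaves}

\subsection{Colimits of spaces}
We use two standard theorems.

\begin{thm}[{\cite[Theorem A.3.1]{HA}}]\label{thm:SvK}
Let $i\mapsto O_i$ be a functor from a small category to the open subsets of a
space $O$. If the full subcategory $\{i\mid z\in O_i\}$ is weakly contractible for
every $z\in O$, then $\colim O_i\simeq O$.
\end{thm}

\begin{thm}[{\cite[\S6.1.3]{HTT}}]\label{thm:descent}
Colimits of spaces commute with base change. If all naturality squares of a map of
diagrams $E_i\to B_i$ are cartesian, then each $E_i\to B_i$ is the base change of
$\colim E_i\to\colim B_i$.
\end{thm}

\subsection{Tubes and triangulations}
A \emph{tube} is the image $\tau\subset X$ of a smooth open $G$-embedding
$G\times_HW\to M$, where $H$ is a closed subgroup and $W$ is an orthogonal
$H$-representation. Writing $W=W^H\oplus W_H$, we have
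$\tau\cong W^H\times(W_H/H)$. By the slice theorem, every point is the center of
arbitrarily small tubes.

Let $X_d$ be the union of the $d$-dimensional strata. The description of tubes
shows that $X_d$ is a topological $d$-manifold and that $\bigcup_{e\le d}X_e$ is
closed in $X$. For open $U$, put $U^\delta=\coprod_d(U\cap X_d)$. The \emph{core} of
$\tau$ is $c(\tau)=W^H$. It equals $\tau\cap X_d$ for the least $d$ that makes this
set nonempty. An inclusion of tubes $\tau\subset\tau'$ is \emph{tight} if
$c(\tau)\subset c(\tau')$. A \emph{ball} in $\tau$ is the image of an open ball of
$W$ centered at a point of $W^H$. It is a tube, tight in $\tau$.

\begin{lem}\label{lem:balls}
A functor from tubes to spaces that inverts inclusions of balls inverts all tight
inclusions.
\end{lem}
\begin{proof}
Let $\tau\subset\tau'$ be tight. Around a point of $c(\tau)$, choose a ball $b'$ in
$\tau'$ and a ball $b$ in $\tau$ with $b\subset b'\subset\tau\subset\tau'$. Apply the
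two-out-of-six property.
\end{proof}

A locally finite triangulation of an open subset of $X$ is \emph{adapted} if each
open simplex lies in a stratum. A subset of $X$ is \emph{polyhedral} if it is a
subcomplex of an adapted triangulation of some open subset.

\begin{lem}\label{lem:poly}
Open subsets of $X$ are polyhedral. If $N$ is a domain, then $N/G$ and
$\partial N/G$ are polyhedral.
\end{lem}
\begin{proof}
By Illman \cite[Theorem 7.1]{Ill}, the orbit space of a smooth action of a compact
Lie group has a triangulation with constant orbit type on each open simplex. This
proves the first claim. Apply the same theorem to the double of $N$ with its
$G\times C_2$-action. This triangulates $N/G$ with $\partial N/G$ as a subcomplex.
Extend the triangulation as a product over an exterior collar
$(\partial N/G)\times[0,\infty)$.
\end{proof}

\subsection{Sheaves}\label{sec:sheaves}
Let $\cE$ be a sheaf of based simplicial sets on $X$. For closed $C$, write
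$\cE(C)$ for the germs of sections along $C$. We call $\cE$ \emph{flexible} if
$\cE(C)\to\cE(C')$ is a Kan fibration for all closed $C'\subset C$. From now on,
``sheaf'' means flexible sheaf. Every presheaf of based simplicial sets has a
functorial stalkwise equivalence to a sheaf. Indeed, sheafify and take an
injectively fibrant replacement \cite{Jar}. Restrictions between open sets are then
fibrations, and so are their filtered colimits.

For locally closed $L$, let $\Gamma_c(L)=\Gamma_c(L;\cE)$ be the simplicial set of
compactly supported sections of $\cE|_L$. It is the union, over open $O\subset L$
with compact closure $K$ in $L$, of the fibers of $\cE(K)\to\cE(K\setminus O)$.
This description gives the following facts.
\begin{itemize}
\item For $Z$ closed in $L$, the map $\Gamma_c(L)\to\Gamma_c(Z)$ is a fibration
with fiber $\Gamma_c(L\setminus Z)$.
\item A cover of $L$ by two closed subsets gives a cartesian square.
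\item $(U,U')\mapsto\Gamma_c(U\setminus U')$ is a covariant functor on open pairs
that preserves directed unions.
\end{itemize}
We call $\cE$ \emph{constructible} if it is locally constant on each $X_d$. That
is, each point has a neighborhood $B$ in $X_d$ with a map from a space to the
sections over $B$ that is an equivalence to every stalk along $B$. We call $\cE$
\emph{connective} if moreover its stalks along $X_d$ are $(d-1)$-connected for all
$d$.

\begin{lem}\label{lem:sheaf}
A map of sheaves that is an equivalence on the stalks along $L$ is an equivalence
on $\Gamma_c(L)$. Further, let $\cE$ be constructible, $J$ an interval and $t\in J$.
Suppose that $L\times J$ is embedded as a locally closed subset of $X$, with each
$\{x\}\times J$ in a stratum.
\begin{enumerate}
\item If $J$ is compact, $\Gamma_c(L\times J)\to\Gamma_c(L\times t)$ is an
equivalence.
\item If $J$ is half-open, $\Gamma_c(L\times J)\simeq*$.
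\item If $J$ is open, $\Gamma_c(L\times J)\simeq\Omega\Gamma_c(L\times t)$ naturally
in $\cE$. The \emph{juxtaposition} product
\[
\Gamma_c(L\times J)^2\xleftarrow{\ \simeq\ }
\Gamma_c(L\times J_{<t})\times\Gamma_c(L\times J_{>t})
\longrightarrow\Gamma_c(L\times J)
\]
makes $\pi_0\Gamma_c(L\times J)$ a group.
\end{enumerate}
\end{lem}
\begin{proof}
For the first claim and (1), we may assume that $L$ is compact. The functor
$K\mapsto\cE(K)$ on compact subsets of $L$ is a $\mathcal K$-sheaf, and so defines an
object of the $\infty$-topos of $L$ \cite[7.3.4.9]{HTT}. Since $L$ has finite
covering dimension, equivalences there are detected on stalks
\cite[7.2.3.6, 7.2.1.17]{HTT}. This proves the first claim.

The same argument, applied to $\cE(K\times J)\to\cE(K\times t)$, reduces (1) to the
case where $L$ is a point. That case holds because the sections of a locally
constant sheaf on an interval are equivalent to any stalk \cite[\S A.2]{HA}.
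Part (2) follows from (1) by taking fibers and a directed union.

By (2), inclusions of open subintervals of $J$ induce equivalences, and
$\Gamma_c(L\times J_{>t})\to\Gamma_c(L\times J_{\ge t})\to\Gamma_c(L\times t)$ has
contractible total space. Finally, left multiplication by
$y\in\Gamma_c(L\times J_{<t})$ is the inclusion of the fiber over $y$ of the
fibration $\Gamma_c(L\times J)\to\Gamma_c(L\times J_{\le t})\simeq*$. So it is an
equivalence.
\end{proof}

\begin{exmp}\label{exmp:sections}
For a non-degenerately based $G$-space $Y$, let $\cE_Y(O)$ be the singular complex
of $\Map(\widetilde O,Y)^G$. This sheaf is flexible. Indeed, suppose that we are
given a horn of maps near $C$ and a filler near $C'$, both denoted $u$. Let $r_t$
deform a retraction $r_0$ of the simplex onto the horn to $r_1=\mathrm{id}$, relative
to the horn. Then $(z,m)\mapsto u(r_{\lambda(m)}z,m)$ is a filler near $C$, where
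$\lambda$ is an invariant cutoff function equal to $1$ near $C'$ and supported where
the given filler is defined.

Since $\Map(G\times_HW,Y)^G\simeq Y^H$, the sheaf is constructible with stalks
$Y^{G_m}$. For a domain $N$, the map $\Gamma_c(N/G;\cE_Y)\to\Map_*(N^+,Y)^G$ is an
equivalence. To see this, use a deformation of $Y$ that collapses a neighborhood of
the base point to make supports compact, and retract an exterior collar to pass
from maps to germs.
\end{exmp}

\section{Disk algebras and factorization homology}

\subsection{Relative factorization homology}
Let $\cD$ be the following category. Its objects are the finite disjoint unions of
tubes in $X$, including $\varnothing$. A morphism $D\to E$ is a union $D_1$ of
components of $D$ such that $D_1\subset E$. We say that it \emph{keeps} $D_1$ and
\emph{discards} the other components. Its composite with a morphism that keeps
$E_1\subset E$ keeps $D_1\cap E_1$. An inclusion $D\subset E$ is \emph{tight} if it
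is bijective on components and tight on each of them.

\begin{defn}\label{defn:algebra}
A \emph{disk algebra} on $M$ is a functor $A$ from $\cD$ to spaces that inverts
tight inclusions and for which the discarding maps
$A(\tau_1\sqcup\dots\sqcup\tau_k)\to\prod_iA(\tau_i)$ are equivalences, for all
$k\geq0$.
\end{defn}

\begin{defn}
For an open pair $(U,U')$, let $\cD(U,U')\subset\cD$ consist of the objects contained
in $U$ and the morphisms that discard only components contained in $U'$. The
\emph{factorization homology} of the pair is
\[
F(U,U')=\colim_{\cD(U,U')}A.
\]
It is based by $A(\varnothing)\simeq*$.
\end{defn}

By considering terminal objects, we have $F(U,U)\simeq*$ and
$F(D,\varnothing)\simeq A(D)$ for $D\in\cD$. The map $F(U,\varnothing)\to F(U,U')$
is onto on $\pi_0$, since the two indexing categories have the same objects.

\begin{prop}\label{prop:F}
Factorization homology has the following properties.
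\begin{enumerate}
\item\label{F:prod} (Products) For disjoint $U_1$ and $U_2$,
\[F(U_1\sqcup U_2,U_1'\sqcup U_2')\simeq F(U_1,U_1')\times F(U_2,U_2').\]
\item\label{F:exc} (Excision) If $U=U_1\cup U'$ with $U_1$ open, then
$F(U_1,U_1\cap U')\simeq F(U,U')$.
\item\label{F:cont} (Continuity) $F$ takes directed unions of open pairs to colimits.
\item\label{F:desc} (Descent) Let $i\mapsto U_i$ be a diagram of open subsets of $U$
such that $\{i\mid s\subset U_i\}$ is weakly contractible for every finite
$s\subset U$. Then $\colim F(U_i,U_i\cap U')\simeq F(U,U')$.
\item\label{F:iso} (Isotopy) Let $(U_1,U_1')\subset(U,U')$. Suppose that
$h_t:U^\delta\to U^\delta$ is a homotopy through injections, each mapping $U'$, $U_1$
and $U_1'$ into themselves, with $h_0=\mathrm{id}$, $h_1(U)\subset U_1$ and
$h_1(U')\subset U_1'$. Then $F(U_1,U_1')\simeq F(U,U')$.
\item\label{F:conn} If $(U')^\delta$ is dense in $U^\delta$, then $F(U,U')$ is
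connected.
\item\label{F:stalk} If $x\in X_d$, then $F(X,X\setminus x)$ is $(d-1)$-connected.
\end{enumerate}
\end{prop}

The proof is given in the next subsection. Note that the isotopy in \eqref{F:iso}
only has to be continuous on each stratum.

For a locally closed $L\subset X$, choose an open $U$ in which $L$ is closed and put
\[
\int_LA=F(L)=F(U,U\setminus L).
\]
By excision, the choice of $U$ does not matter. Like $\Gamma_c$, this is covariant
for open inclusions and contravariant for closed ones. We write $\int_MA$ for $F(X)$
and $\int_{(N,\partial N)}A$ for $F(N/G)$.

\subsection{Resolution by configuration spaces}\label{sec:conf}
Let $\Conf_k(U)$ be the space of unordered configurations of $k$ points in
$U^\delta$, and let $\Conf_k'(U,U')$ be the open subspace of configurations that meet
$U'$. By radial compression and Lemma~\ref{lem:balls}, the functor $\Conf_k$ inverts
tight inclusions.

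Let $\cJ_k(U)$ be the poset of objects $D\subset U$ with $k$ components, ordered by
tight inclusion. Let $\cJ_k'(U,U')$ consist of those with a component inside $U'$.
The configurations with one point in each core of $D$ form a contractible open set
$O(D)\subset\Conf_k(U)$. For a configuration $s$, the objects $D$ with $s\in O(D)$
form a cofiltered poset, because of the small tubes centered at $s$. The same holds
in the primed case. So Theorem~\ref{thm:SvK} gives natural equivalences
\begin{equation}\label{eq:nerve}
|\cJ_k(U)|\simeq\Conf_k(U),\qquad |\cJ'_k(U,U')|\simeq\Conf'_k(U,U').
\end{equation}

Let $\iota:\cJ\to\cD$ be the inclusion of the subcategory of morphisms $D\to E$ whose
kept part is tight in $E$. Put $\cJ(U,U')=\cJ\cap\cD(U,U')$. A \emph{system of
labels} is a functor $Y$ from $\cJ$ to spaces that inverts tight inclusions and has
$Y(\varnothing)\simeq*$. By \eqref{eq:nerve}, it determines a fibration over each
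$\Conf_k(X)$. The colimits of $Y$ over $\cJ_k(U)$ and $\cJ'_k(U,U')$ are the
restrictions of this fibration, which we denote by $Y|\Conf_k(U)$ and
$Y|\Conf_k'(U,U')$. Write $\iota_!$ for left Kan extension.

\begin{lem}\label{lem:free}
For a system of labels $Y$, there are natural equivalences
\[
(\iota_!Y)(E)\simeq\coprod_kY|\Conf_k(E),\qquad
\colim_{\cD(U,U')}\iota_!Y\simeq\colim_{\cJ(U,U')}Y .
\]
Every disk algebra is the realization of a simplicial functor whose levels have the
form $\iota_!Y$ for systems of labels $Y$.
\end{lem}
\begin{proof}
In the comma category $\iota/E$, the morphisms that discard nothing span the full
subcategory $\coprod_k\cJ_k(E)$. Passing to the kept part is left adjoint to its
inclusion, so the inclusion is cofinal. This gives the first formula. The same
argument computes the Kan extension along $\cJ(U,U')\subset\cD(U,U')$, which is
therefore the restriction of $\iota_!Y$. This gives the second formula.

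The functor $\iota^*$ is conservative and preserves colimits, so the bar resolution
$(\iota_!\iota^*)^{\bullet+1}A$ realizes to $A$. Now $\iota^*A$ is a system of labels,
and by the first formula $\iota^*\iota_!$ preserves systems of labels.
\end{proof}

\begin{lem}\label{lem:filtration}
Let $\Phi_k$ be the colimit of $Y$ over the full subcategory
$\cJ_{\le k}\subset\cJ(U,U')$ of objects with at most $k$ components. Then
$\colim_{\cJ(U,U')}Y\simeq\colim_k\Phi_k$ and $\Phi_0\simeq *$, and there are pushouts,
natural in $(U,U')$,
\[
\begin{tikzcd}
{Y|\Conf'_k(U,U')}\ar[r]\ar[d]&{Y|\Conf_k(U)}\ar[d]\\
\Phi_{k-1}\ar[r]&\Phi_k.
\end{tikzcd}
\]
\end{lem}
\begin{proof}
Only the pushouts need proof. Let $\mathcal A$ be the full subcategory on the
objects of $\cJ_{\le k-1}$ and of $\cJ'_k(U,U')$. If an object with $k$ components
maps to one with fewer, then it lies in $\cJ_k'(U,U')$. Hence the nerve of
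$\cJ_{\le k}$ is the union of the nerves of $\mathcal A$ and $\cJ_k(U)$, which meet in
the nerve of $\cJ_k'(U,U')$. This writes $\Phi_k$ as a pushout.

It remains to show that $\cJ_{\le k-1}$ is cofinal in $\mathcal A$. Let
$D\in\cJ'_k(U,U')$. Replacing $D\to E$ by the projection of $D$ to its kept part
deforms $D/\cJ_{\le k-1}$ to the poset of nonempty sets of components of $D$ inside
$U'$. This poset has a largest element, so it is contractible.
\end{proof}

For the pair $(X,X\setminus x)$ we have $\Conf'_k=\Conf_k$ for all $k\ge2$. Thus, for
$x\in X_d$ and a tube $\tau$ centered at $x$,
\begin{equation}\label{eq:stalk}
\colim_{\cD(X,X\setminus x)}\iota_!Y\simeq
\mathrm{cofib}\big(Y|(X\setminus x)^\delta\to Y|X^\delta\big)\simeq S^d\wedge Y(\tau)_+ .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
In \eqref{F:prod}, both the indexing category and the functor $A$ split as products.

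Parts \eqref{F:exc}--\eqref{F:iso} each assert that
$\colim_iF(U_i,U_i')\to F(U,U')$ is an equivalence for a certain diagram of pairs. We
claim that this holds whenever the squares
\[
\begin{tikzcd}
{\colim_i\Conf'_k(U_i,U_i')}\ar[r]\ar[d]&{\colim_i\Conf_k(U_i)}\ar[d]\\
{\Conf'_k(U,U')}\ar[r]&{\Conf_k(U)}
\end{tikzcd}
\]
are pushouts for all $k\ge0$. By Lemma~\ref{lem:free} we may replace $A$ by
$\iota_!Y$. The squares remain pushouts after base change along the fibration
determined by $Y$. The claim then follows from Lemma~\ref{lem:filtration} by
induction on $k$. In \eqref{F:exc}, the square comes from a cover of $\Conf_k(U)$ by
two open sets. In \eqref{F:cont} and \eqref{F:desc}, the vertical maps are
equivalences by Theorem~\ref{thm:SvK}. In \eqref{F:iso}, $h_1$ induces homotopy
inverses to them.

Realization of based simplicial spaces preserves connectivity, so it also suffices to
prove \eqref{F:conn} and \eqref{F:stalk} for $\iota_!Y$. In \eqref{F:conn}, the map
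$\Conf_k'(U,U')\to\Conf_k(U)$ is onto on $\pi_0$ for $k\ge1$, and hence so is
$\Phi_{k-1}\to\Phi_k$. Part \eqref{F:stalk} follows from \eqref{eq:stalk}.
\end{proof}

\subsection{Grouplike coefficients}\label{sec:grouplike}
Let $S$ be a stratum of dimension $d\ge1$. A \emph{disk} in $S$ is an open subset $O$
homeomorphic to $\bR^d$. Any inclusion of disks induces an equivalence on $F$. For a
round ball in a chart this is Proposition~\ref{prop:F}\eqref{F:iso}, with $h_t$ the
identity off $O$. The general case follows as in Lemma~\ref{lem:balls}.
So juxtaposition along the first coordinate of a chart, defined as in
Lemma~\ref{lem:sheaf}(3), makes $\pi_0F(O)$ a monoid. Similarly, if $\tau$ is a tube
with core in $S$, a linear coordinate on $W^H$ makes $\pi_0A(\tau)=\pi_0F(\tau)$ a
monoid.

\begin{defn}\label{defn:grouplike}
$A$ is \emph{grouplike along $S$} if $\pi_0F(O)$ is a group.
\end{defn}

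\begin{lem}\label{lem:grouplike}
This condition does not depend on the disk $O\subset S$ or on its chart. It holds if
$\pi_0A(\tau)$ is a group for some tube $\tau$ with core in $S$.
\end{lem}
\begin{proof}
For disjoint disks $O_1,O_2\subset O$, consider the following statement: for each
$a\in\pi_0F(O_1)$ there is $b\in\pi_0F(O_2)$ such that $(a,b)$ maps to the base point
of $\pi_0F(O)$. It is unaffected by shrinking $O_1$ and $O_2$ or enlarging $O$. Given
a chart on $O$, we can shrink $O_1$ and $O_2$ until a hyperplane $x_1=t$ separates
them. The statement then says that all elements of the monoid have right inverses, or
that all have left inverses. Either is equivalent to being a group. Since $S$ is
connected, this proves the first claim. The second holds because
$\pi_0F(\tau)\to\pi_0F(c(\tau))$ is a surjective homomorphism.
\end{proof}

\section{Nonabelian Poincar\'e duality for $G$-manifolds}

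\subsection{The delooping and the scanning map}\label{sec:scanning}
Fix a disk algebra $A$.

\begin{defn}
The \emph{delooping} $\B A$ is the sheaf associated, as in Section~\ref{sec:sheaves},
to the presheaf $O\mapsto F(\overline O)=F(X,X\setminus\overline O)$. We abbreviate
$\Gamma_c(L;\B A)$ to $\Gamma(L)$.
\end{defn}

For closed $C$, continuity gives a natural map
\begin{equation}\label{eq:closed}
F(X,X\setminus C)\simeq\colim_{O\supset C}F(\overline O)\longrightarrow\B A(C).
\end{equation}
Let $(U,U')$ be an open pair with $\overline U$ compact. We have a commutative diagram
\begin{equation}\label{eq:scan}
\begin{tikzcd}
{F(U,U')}\ar[r]\ar[d]&{F(X,U')}\ar[r]\ar[d]&\B A(X\setminus U')\ar[d]\\
{*\simeq F(U,U)}\ar[r]&{F(X,U)}\ar[r]&\B A(X\setminus U).
\end{tikzcd}
\end{equation}
Taking the fibers of the outer columns gives a map
$p:F(U,U')\to\Gamma(U\setminus U')$, natural in the pair. It extends to all open
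pairs by continuity. This is the \emph{scanning map} $p_L:F(L)\to\Gamma(L)$. By
construction, it is an equivalence when $L$ is a point.

\begin{lem}\label{lem:BA}
The sheaf $\B A$ is constructible and connective.
\end{lem}
\begin{proof}
Let $B$ be a closed round ball in the core of a tube and let $y\in B$. Dilating the
core about $y$ shows that $F(B)\to F(y+\epsilon(B-y))$ is an equivalence for
$0<\epsilon\le1$, by Proposition~\ref{prop:F}\eqref{F:iso}. By continuity,
$F(B)\to F(\{y\})\simeq(\B A)_y$ is an equivalence. So $\B A$ is constructible. It is
connective by Proposition~\ref{prop:F}\eqref{F:stalk}.
\end{proof}

We will need to recognize $p$ among other maps. For a sheaf $\cE$, let $\Omega\cE$ be
the functor $D\mapsto\Gamma_c(D;\cE)$ on $\cD$. A morphism acts by restriction to its
kept part followed by extension by the base point. The maps
$\Gamma_c(D)\to\Gamma_c(U\setminus U')$ form a cocone on $\cD(U,U')$. So a map
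$s:A\to\Omega\cE$ induces natural maps $s_L:F(L)\to\Gamma_c(L;\cE)$.

\begin{lem}\label{lem:recognize}
After replacing $\cE$ by a stalkwise equivalent sheaf, there is a map $g:\B A\to\cE$
with $g\circ p_L\simeq s_L$, naturally in $L$. In particular, $g$ is given on the
stalk at $x$ by $s_{\{x\}}$.
\end{lem}
\begin{proof}
The maps $F(\overline O)\to\Gamma_c(\overline O;\cE)\to\cE(O)$ form a map of presheaves.
Let $g$ be the map of associated sheaves. Then $g$ composed with \eqref{eq:closed} is
$s_C$ followed by $\Gamma_c(C;\cE)\subset\cE(C)$. Now use the naturality of $s$ on the
left square of \eqref{eq:scan}.
\end{proof}

\subsection{The eNPD theorem}

\begin{thm}[eNPD]\label{thm:NPD}
Let $L\subset X$ be polyhedral. Suppose that $A$ is grouplike along each
positive-dimensional stratum $S$ for which some connected component of $L\cap S$ is
open in $S$. Then
\[
p_L:\int_LA\longrightarrow\Gamma_c(L;\B A)
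\]
is an equivalence.
\end{thm}

\begin{proof}
Call a locally closed set \emph{good} if its scanning map is an equivalence. Goodness
passes to finite disjoint unions and to directed unions of open subsets. Hence it
passes to all topological disjoint unions.

Fix an adapted triangulation of an open set $U$ with $L$ as a subcomplex. ``Simplex''
will mean open simplex, and a \emph{cellular} set is a locally closed union of
simplices. We use three facts, which are proved in the next two subsections.
\begin{enumerate}
\item[(a)] Let $Z$ be a closed cellular subset of a cellular set $K$. If $Z$ and
$K\setminus Z$ are good, so is $K$ (Corollary~\ref{cor:glue}).
\item[(b)] A $k$-simplex in a $d$-dimensional stratum $S$ is good if $k=0$, or $k<d$, or
$A$ is grouplike along $S$ (Lemma~\ref{lem:simplex}).
\item[(c)] If $\sigma\subset X_d$ is a $d$-simplex and $\rho\subset X_d$ is a
$(d-1)$-dimensional face of it, then $\sigma\cup\rho$ is good (Lemma~\ref{lem:half}).
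\end{enumerate}
By (a) and the skeletal filtration, a cellular set is good if all of its simplices
are. By (a) and the closed filtration $\bigcup_{e\le d}X_e$, it suffices to show that
each $L\cap X_d$ is good. So it suffices to treat $L\cap S'$, where $S'$ is a component
of $U\cap X_d$. The case $d=0$ is clear, so let $d\geq1$.

If $S'\subset L$, then $A$ is grouplike along the stratum containing $S'$. All simplices
of $S'$ are good by (b), and we are done.

Otherwise the open set $S'\setminus L$ contains a $d$-simplex. Since $S'$ is a
$d$-manifold, each of its $(d-1)$-simplices is a face of exactly two of its
$d$-simplices. So the $d$-simplices and $(d-1)$-simplices of $S'$ are the vertices and
edges of a graph. This graph is connected, because a closed subset of dimension at most
$d-2$ cannot separate $S'$. Let $r(\sigma)$ be the distance in the graph from $\sigma$
to the set of $d$-simplices outside $L$. For each $d$-simplex $\sigma\subset L\cap S'$,
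choose an edge $\rho(\sigma)$ leading to a simplex at distance $r(\sigma)-1$. We have
$\rho(\sigma)\subset L$, as $L$ is closed in $U$. Put
\[
K_n=\bigcup_{1\le r(\sigma)\le n}\big(\sigma\cup\rho(\sigma)\big).
\]
Each $K_n$ is open in $L\cap S'$, and $K_n\setminus K_{n-1}$ is the topological disjoint
union of the sets $\sigma\cup\rho(\sigma)$ with $r(\sigma)=n$. By (a) and (c), every
$K_n$ is good, and so is their union. The complement of this union in $L\cap S'$
consists of simplices of dimension less than $d$, so it is good by (b). A last
application of (a) finishes the proof.
\end{proof}

For a domain $N$, the strata of $N/G$ are the components of the sets $S\cap(N/G)$.
Being grouplike along such a component means being grouplike along $S$.

\begin{cor}\label{cor:domain}
Let $N$ be a domain. Then $p_{\partial N/G}$ is always an equivalence, and its source
is connected. The map $p_{N/G}$ is an equivalence if $A$ is grouplike along each
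positive-dimensional stratum of $N/G$ that misses $\partial N/G$.
\end{cor}
\begin{proof}
The bicollar line through a point of $\partial N/G$ stays in one stratum $S$ and leaves
$N/G$. So such a point is not interior to $S\cap(N/G)$ in $S$. Apply
Lemma~\ref{lem:poly}, Theorem~\ref{thm:NPD} and Proposition~\ref{prop:F}\eqref{F:conn}.
\end{proof}

\subsection{Cutting along a collar}
Let $L$ be closed in an open set $U$. A \emph{collar function} for $L\subset U$ is a
continuous map $f:U\to\bR$ together with a homeomorphism
$f^{-1}(0,1)\cong T\times(0,1)$ over $(0,1)$. We require that each line
$\{x\}\times(0,1)$ lie in a stratum, and be either contained in $L$ or disjoint from it.
Write $L_J=L\cap f^{-1}(J)$, and similarly $L_{>t}$ and $L_{\le t}$.

\begin{lem}\label{lem:collar}
Let $\Psi$ be either $F$ or $\Gamma_c(-;\cE)$ for a constructible sheaf $\cE$. For
$0\le s<t<1$, the natural maps give
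\[
\Psi(L_{(s,t]})\simeq*,\qquad \Psi(L_{>t})\simeq\Psi(L_{>s}),\qquad
\Psi(L_{\le t})\simeq\Psi(L_{\le s}).
\]
\end{lem}
\begin{proof}
By continuity we may assume that $s>0$. Choose a compactly supported isotopy of $(0,1)$
that moves points only to the right and carries $s$ to $t$. It induces an isotopy of
$U$. Apply Proposition~\ref{prop:F}\eqref{F:iso} to the inclusions
\begin{align*}
(U_{>t},U_{>t})&\subset(U_{>s},U_{>s}\setminus L_{\le t}),\\
(U_{>t},U_{>t}\setminus L)&\subset(U_{>s},U_{>s}\setminus L),\\
(U,U\setminus L_{\le t})&\subset(U,U\setminus L_{\le s}).
\end{align*}
This proves the three claims for $F$. For $\Gamma_c$, the first claim is
Lemma~\ref{lem:sheaf}(2), and it implies the second. The third follows from
Lemma~\ref{lem:sheaf}(1) and the closed cover $L_{\le t}=L_{\le s}\cup L_{[s,t]}$.
\end{proof}

The first part of the next proposition is the main step. It makes no assumption on
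$\pi_0$.

\begin{prop}\label{prop:cut}
Let $f$ be a collar function for $L\subset U$.
\begin{enumerate}
\item If $L_{>0}$ is good, then the following square is cartesian:
\[
\begin{tikzcd}
F(L)\ar[r,"p"]\ar[d]&\Gamma(L)\ar[d]\\
F(L_{\le0})\ar[r,"p"]&\Gamma(L_{\le0}).
\end{tikzcd}
\]
\item If $L_{>0}=L_{(0,1)}$ and $\pi_0F(L_{>0})$ is a group under juxtaposition along
$f$, then $F(L_{>0})\to F(L)\to F(L_{\le0})$ is a fiber sequence.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:collar}, we may replace $L_{\le0}$ by $Z=L_{\le1/2}$. Let $P$ range
over the nonempty finite subsets of $(0,1/2)$, ordered by reverse inclusion. Put
$L^P=L\setminus f^{-1}(P)$ and $Z^P=Z\setminus f^{-1}(P)$. For finite $s\subset U$, the
sets $P$ disjoint from $f(s)$ form a nonempty poset closed under unions, which is
contractible. So descent gives
\begin{equation}\label{eq:cuts}
F(L)\simeq\colim_PF(L^P),\qquad F(Z)\simeq\colim_PF(Z^P).
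\end{equation}
Let $t=\max P$. Then $L^P=L^P_{<t}\sqcup L_{>t}$ and $Z^P=L^P_{<t}\sqcup L_{(t,1/2]}$. By
Lemma~\ref{lem:collar}, the restriction maps give
\begin{equation}\label{eq:split}
F(L^P)\simeq F(Z^P)\times F(L_{>t}),\qquad
\Gamma(L^P)\simeq\Gamma(Z^P)\times\Gamma(L_{>t}).
\end{equation}

(1) Consider the diagram
\[
\begin{tikzcd}
F(L^P)\ar[r]\ar[d]&\Gamma(L^P)\ar[r]\ar[d]&\Gamma(L)\ar[d]\\
F(Z^P)\ar[r]&\Gamma(Z^P)\ar[r]&\Gamma(Z).
\end{tikzcd}
\]
The set $L_{>t}$ is good because $L_{>0}$ is. So the left square is cartesian by
\eqref{eq:split}. The right square is cartesian because both of its rows are inclusions
of the fiber over the base point of $\Gamma(L\cap f^{-1}(P))$. Hence
$F(L^P)\simeq F(Z^P)\times_{\Gamma(Z)}\Gamma(L)$, naturally in $P$. Take the colimit,
using \eqref{eq:cuts} and Theorem~\ref{thm:descent}.

(2) Let $P\subset P'$ and $t'=\max P'$. We compare the fibers of
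$F(L^{P'})\to F(Z^{P'})$ and $F(L^P)\to F(Z^P)$ over a point $y\in F(Z^{P'})$ and its
image. By \eqref{eq:split}, the map on fibers is a map $F(L_{>t'})\to F(L_{>t})$. It is
the identity if $t'=t$. Otherwise it is left multiplication by the element of
$F(L_{(t,t')})$ determined by $y$, which is an equivalence by hypothesis. So all
naturality squares are cartesian. By Theorem~\ref{thm:descent}, the fiber of
$F(L)\to F(Z)$ over the base point is $F(L_{>t})\simeq F(L_{>0})$.
\end{proof}

\begin{cor}\label{cor:glue}
Let $Z$ be a closed cellular subset of a cellular set $K$, and suppose that
$K\setminus Z$ is good. Then $p_K$ is the base change of $p_Z$ along
$\Gamma(K)\to\Gamma(Z)$.
\end{cor}
\begin{proof}
Take closures in the triangulated open set $U$. After a barycentric subdivision,
$\overline Z$ is a full subcomplex. Let $f:U\to[0,1]$ be linear on simplices, equal to $0$
on the vertices of $\overline Z$ and to $1$ on the other vertices. Then
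$f^{-1}(0)=\overline Z$. Each point of $f^{-1}(0,1)$ lies on a unique segment that joins
$f^{-1}(0)$ to $f^{-1}(1)$ within a closed simplex, and the interior of this segment lies
in one open simplex. So $f$ is a collar function for
$K\subset U\setminus(\overline K\setminus K)$, with $K_{\le0}=Z$. Apply
Proposition~\ref{prop:cut}(1).
\end{proof}

\subsection{Simplices}

\begin{lem}\label{lem:simplex}
A $k$-simplex $\sigma$ in a $d$-dimensional stratum $S$ is good if $k=0$, or $k<d$, or $A$
is grouplike along $S$.
\end{lem}
\begin{proof}
Identify $\sigma$ with $(-1,1)^k$. Its open star is the product of $\sigma$ with the open
cone on its link, and each slice $\sigma\times\{y\}$ lies in one simplex. So the functions
$x_j$ and $(1\pm x_j)/2$ on the star are collar functions for the sets below.

We show by induction that $L_j=(-1,1)^j\times0$ is good. The set $L_0$ is a point. For
$1\le j\le k$, let
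\[
K=L_j\cap\{x_j\ge0\},\qquad K^\circ=L_j\cap\{x_j>0\}.
\]
By Lemma~\ref{lem:collar}, both $F(K)$ and $\Gamma(K)$ are contractible, and
$K^\circ\subset L_j$ induces equivalences on $F$ and $\Gamma$. If $j<d$, then $F(K^\circ)$
is connected by Proposition~\ref{prop:F}\eqref{F:conn}. If $j=d$, then $\pi_0F(K^\circ)$ is
a group by hypothesis and Lemma~\ref{lem:grouplike}. In both cases
Proposition~\ref{prop:cut}(2) applies to $K$ with $f=x_j$. So $p$ is a map from the fiber
sequence $F(K^\circ)\to F(K)\to F(L_{j-1})$ to the corresponding fiber sequence for $\Gamma$.
It is an equivalence on total spaces and on bases. Hence $K^\circ$ is good, and so is $L_j$.
\end{proof}

\begin{lem}\label{lem:half}
Let $\sigma\subset X_d$ be a $d$-simplex with a $(d-1)$-dimensional face $\rho\subset X_d$.
Then $F(\sigma\cup\rho)$ and $\Gamma(\sigma\cup\rho)$ are contractible.
\end{lem}
\begin{proof}
Let $\sigma'$ be the other $d$-simplex of $X_d$ with face $\rho$. Then
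$O=\sigma\cup\rho\cup\sigma'$ is open in $X_d$. It is homeomorphic to $\bR^d$, with
$K=\sigma\cup\rho$ corresponding to $\{x_d\le0\}$. So $\Gamma(K)\simeq*$ by
Lemma~\ref{lem:sheaf}(2).

Choose an open set $U_0$ in which $O$ is closed, with $U_0\cap X_d=O$. Let $h_t$ be the
identity off $O$, and let it replace $x_d$ by $(1-t)x_d+te^{x_d}$ on $O$.
Proposition~\ref{prop:F}\eqref{F:iso} gives
$F(U_0,U_0\setminus K)\simeq F(U_0\setminus K,U_0\setminus K)\simeq*$.
\end{proof}

This completes the proof of Theorem~\ref{thm:NPD}.

\subsection{Section spaces}

\begin{thm}\label{thm:sections}
If $\cE$ is constructible, then $\Omega\cE$ is a disk algebra that is grouplike along all
strata of positive dimension. If $\cE$ is connective, then $g:\B\Omega\cE\to\cE$ is a
stalkwise equivalence, and
\[
\int_L\Omega\cE\simeq\Gamma_c(L;\cE)\quad\text{for every polyhedral }L.
\]
\end{thm}
\begin{proof}
The functor $A=\Omega\cE$ takes disjoint unions to products. The complement of a ball in a
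tube is a product with a half-open interval. So $A$ inverts tight inclusions, by
Lemmas~\ref{lem:sheaf}(2) and~\ref{lem:balls}. It is grouplike by Lemmas~\ref{lem:sheaf}(3)
and~\ref{lem:grouplike}. Thus $p_L$ is an equivalence for all polyhedral $L$.

Let $g$ be the map given by Lemma~\ref{lem:recognize} for $s=\mathrm{id}$. For a tube $\tau$,
both $p_\tau$ and $g\circ p_\tau\simeq s_\tau$ are equivalences. So $g$ is an equivalence on
$\Gamma_c(\tau)$.

Assume that $\cE$ is connective. We prove by downward induction on $d$ that $g$ is an
equivalence on stalks along $X_d$. Let $\tau\cong W^H\times(W_H/H)$ be centered at
$x\in X_d$. The norm on $W_H$ is a collar function for $\tau$. For both sheaves we have a
fiber sequence
\[
\Gamma_c(\tau_{<1/2})\to\Gamma_c(\tau_{\le1/2})\to\Gamma_c(\tau_{\{1/2\}}).
\]
The map $g$ is an equivalence on the fiber, since $\tau_{<1/2}$ is a tube. It is an
equivalence on the base, by induction and Lemma~\ref{lem:sheaf}. The base is connected for
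$\B A$ by Corollary~\ref{cor:domain}. So $g$ is an equivalence on the total space. By
Lemmas~\ref{lem:collar} and~\ref{lem:sheaf}(3), the total space is naturally equivalent to
$\Gamma_c(c(\tau))$, and hence to the $d$-fold loop space of the stalk at $x$. Both stalks
are $(d-1)$-connected, so $g_x$ is an equivalence. The last claim now follows from
Lemma~\ref{lem:sheaf}.
\end{proof}

\subsection{Group completion}
Let $N$ be a domain with interior $N^\circ$, and let $U$ be the union of $N/G$ with an open
exterior collar. A bicollar gives a collar function $f$ for $U$, with $N/G=U_{\le1/2}$ and
$\partial N/G=U_{\{1/2\}}$. Put
\[
R=F(U_{(0,1/2)}),\qquad Q=F(U_{<1/2})=\int_{N^\circ}A.
\]
Consider the functor $J\mapsto F(U_J)$ on finite disjoint unions of open intervals in
$(0,1/2)$ and half-lines $(-\infty,t)$ with $0<t\le1/2$. It takes disjoint unions to
products. It inverts inclusions of intervals and inclusions of half-lines. In the usual way
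(\cite[\S5.4.5]{HA}, \cite[\S2]{AFT}), it is therefore given up to equivalence by a monoid
structure on $R$ and a right action of $R$ on $Q$.

\begin{thm}\label{thm:grp}
Suppose that $A$ is grouplike along each positive-dimensional stratum of $N/G$ that misses
$\partial N/G$.
\begin{enumerate}
\item The scanning map $Q\to\Gamma(N^\circ/G)$ is equivalent to the canonical map
$Q\to\B(Q,R,\Omega\B R)$.
\item If $R$ is homotopy commutative, it induces an isomorphism
\[H_*(Q)[\pi_0(R)^{-1}]\cong H_*(\Gamma(N^\circ/G))\]
with coefficients in any field.
\end{enumerate}
\end{thm}
\begin{proof}
Let $P$ range over the nonempty finite subsets of $(1/4,1/2)$. As in \eqref{eq:cuts}, the
restriction
\[
F(N/G)\to F(U_{[1/4,1/2]})\simeq F(\partial N/G)
\]
is the colimit of the maps obtained by removing $f^{-1}(P)$. If $P$ has $q+1$ elements, then
by Lemma~\ref{lem:collar} this map is the projection $Q\times R^q\to R^q$, and removing an
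element of $P$ acts as a face map of the bar construction. So the diagram is pulled back from
$\B_\bullet(Q,R,*)\to\B_\bullet R$ along the functor to $\Delta^{op}$ that regards $P$ as an
ordered set.

This functor is cofinal. Indeed, a set $P$ with a monotone map $P\to[n]$ is the same as a
nonempty finite chain in the poset $(1/4,1/2)\times[n]$, where $(t,i)<(t',i')$ means $t<t'$
and $i\le i'$. That poset is directed, hence contractible. Thus
$F(N/G)\to F(\partial N/G)$ is equivalent to $\B(Q,R,*)\to\B R$, compatibly with the map from
$Q$ to the fiber.

By Corollary~\ref{cor:domain}, scanning identifies this map with
$\Gamma(N/G)\to\Gamma(\partial N/G)$, whose fiber is $\Gamma(N^\circ/G)$. The fiber of
$\B(Q,R,*)\to\B R$ is $\B(Q,R,\Omega\B R)$, by base change along the path fibration. This
proves (1).

If $R$ is homotopy commutative, then $H_*(\Omega\B R)\cong H_*(R)[\pi_0(R)^{-1}]$ by the group
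completion theorem \cite{MS}. This module is flat over $H_*(R)$. So the bar spectral sequence
with $E^2=\mathrm{Tor}^{H_*R}(H_*Q,H_*\Omega\B R)$ is concentrated in $\mathrm{Tor}_0$, which
proves (2).
\end{proof}

\begin{cor}\label{cor:grp}
\begin{enumerate}
\item If $M=M'\times\bR$, then for every $A$ the scanning map of $M$ is equivalent to
$\int_MA\to\Omega\B\int_MA$. If $M=M''\times\bR^2$, it induces localization at $\pi_0$ on
homology with field coefficients.
\item Let $M$ be the interior of a compact $G$-manifold with boundary. Let $S_1,\dots,S_r$ be
the positive-dimensional strata along which $A$ is not grouplike. Suppose that each $S_i$ has
dimension at least $2$ and extends to the boundary. Then there are tubes $\tau_i$ with cores in
$S_i$ and an action of the commutative monoid $\pi=\prod_i\pi_0A(\tau_i)$ on $H_*(\int_MA)$
such that scanning induces, with field coefficients,
\[
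H_*\Big(\int_MA\Big)[\pi^{-1}]\cong H_*\big(\Gamma_c(M/G;\B A)\big).
\]
\end{enumerate}
\end{cor}
\begin{proof}
For (1), take $N=M'\times(-\infty,0]$. Every stratum meets the boundary, and $Q\simeq R$ as an
$R$-module. In general, if $\partial N$ is a product with $\bR$, then $R$ is homotopy commutative
by the Eckmann--Hilton argument.

For (2), remove an open collar to get a compact domain in $M$. In the orbit space of its boundary,
choose disjoint tubes centered at one point of each $S_i$. Delete the rest of the boundary, and
call the resulting domain $N$. The chosen tubes have cores of dimension $\dim S_i-1\ge1$, so
$\partial N$ is a product with $\bR$. Their products with an interval are tubes $\tau_i$ of $X$,
and $R\simeq\prod_iA(\tau_i)$.

In both cases $N^\circ\subset M$ induces equivalences on $F$ and $\Gamma$ by
Lemma~\ref{lem:collar}, and Theorem~\ref{thm:grp} applies.
\end{proof}

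\subsection{Finite groups and the converse}
Let $G$ be finite, $M$ a $V$-framed manifold and $A$ a non-degenerately based
$\mathrm{D}_V$-algebra. Proposition~\ref{prop:compare} provides a disk algebra $\uA$ whose
scanning map is the map $(p_M)^G$ of \eqref{eq:zou}. Its value on a tube around an orbit $G/H$
is $A^H$.

\begin{thm}\label{thm:finite}
\begin{enumerate}
\item If $\pi_0(A^H)$ is a group whenever $M^H\ne\varnothing$ and $V^H\neq0$, then $p_M$ is a weak
$G$-equivalence.
\item If $p_M$ is a weak $G$-equivalence and $M^H$ has a component $S$ of dimension $d\ge1$ that is
not a circle, then $\pi_0(A^H)$ is a group.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), apply Theorem~\ref{thm:NPD} and Lemma~\ref{lem:grouplike} to each subgroup of $G$.

We prove (2) by induction on $H$. For a proper subgroup $K\subset H$, the component of $M^K$
containing $S$ has positive dimension and is not a circle. So $\pi_0(A^K)$ is a group. Replace $G$
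by $H$ and put $Z=M^H\subset X$. Then $X\setminus Z$ is good by Theorem~\ref{thm:NPD}. By
Corollary~\ref{cor:glue}, the equivalence $p_X$ is the base change of $p_Z$ along
$\Gamma(X)\to\Gamma(Z)$. By Theorem~\ref{thm:sections}, the latter map is
$\int_X\Omega\B\uA\to\int_Z\Omega\B\uA$, which is onto on $\pi_0$. Hence $p_Z$ is an equivalence,
and so is its factor $p_S$.

We claim that $\uA$ is grouplike along $S$. If $d=1$, then $S\cong\bR$, and this follows from
Lemma~\ref{lem:sheaf}(3). Let $d\ge2$ and let $O\subset S$ be a disk. The monoid $\Pi=\pi_0F(O)$ is
commutative by the Eckmann--Hilton argument. By descent, $\pi_0F(S)$ is the colimit of the sets
$\prod_i\pi_0F(O_i)$ over the finite disjoint unions of disks in $S$. Shrinking disks as in
Lemma~\ref{lem:grouplike} shows that inclusions of disks induce isomorphisms of monoids, and that
the transition maps multiply the entries that enter the same disk. This has two consequences.
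\begin{itemize}
\item The map $\Pi\to\pi_0F(S)$ is onto. Indeed, each finite subset of $S$ lies in a disk, and all
disks have the same image because $S$ is connected.
\item Only units of $\Pi$ map to the base point. Indeed, the transition maps preserve and reflect
the property that all entries are units.
\end{itemize}
Next, $\Gamma(S)$ is equivalent to the space of compactly supported maps from $S$ to the
$(d-1)$-connected space $(\B^VA)^H$. The manifold $S$ is framed, and so oriented. By the Hopf
classification theorem, $\pi_0\Gamma(O)\to\pi_0\Gamma(S)$ is bijective. Since $p_S$ is an
equivalence, we conclude that $\Pi\to\pi_0\Gamma(O)$ is a surjective homomorphism to a group, and
that only units map to the identity. So for each $a\in\Pi$ there is $b$ such that $ab$ is a unit.
This proves the claim.

Theorem~\ref{thm:NPD} now applies to a tube $\tau$ centered on $S$. Therefore
$\pi_0(A^H)\cong\pi_0F(\tau)\cong\pi_0\Gamma(\tau)$ is a group.
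\end{proof}

\appendix
\section{A comparison with the monadic bar construction}

In this appendix $G$ is finite and $M$ is $V$-framed. We first recall what we need from
\cite{Zou}. For an invariant open set $\widetilde U\subset M$ and a based $G$-space $Z$, one sets
\[
\mathrm{D}_{\widetilde U}Z=\coprod_n\mathrm{Emb}^{\mathrm{fr}}
(\amalg_nV,\widetilde U)\times_{\Sigma_n}Z^n/\sim,
\]
where disks labeled by the base point are deleted. A framed embedding is an embedding together with
a path from the standard framing of $V$ to the pulled back framing. The delooping is
$\B^VA=\B(\Sigma^V,\mathrm{D}_V,A)$. We use the following facts.
\begin{itemize}
\item Taking centers is a $(G\times\Sigma_n)$-homotopy equivalence from
$\mathrm{Emb}^{\mathrm{fr}}(\amalg_nV,\widetilde U)$ to the ordered configuration space of
$\widetilde U$ \cite[\S3.3]{Zou}.
\item Factorization homology takes disjoint unions to products, and the augmentation
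$\int_VA\to A$ is a $G$-equivalence \cite[\S3.2]{Zou}.
\item For non-degenerately based $A$, the spaces $\mathrm{D}_V^qA$ are non-degenerately based and
the bar constructions are Reedy cofibrant \cite[\S4.4]{Zou}.
\item The value of $p_M$ at $m\in M$ is the realization of the maps
$e_m:\mathrm{D}_MZ\to\Sigma^VZ$ for $Z=\mathrm{D}_V^qA$. The map $e_m$ gives $f^{-1}(m)\wedge z$ if
a disk $f$ with label $z$ contains $m$, and gives the base point otherwise
\cite[\S\S4.1--4.2]{Zou}.
\end{itemize}

Put $\uA(U)=(\int_{\widetilde U}A)^G$. This is a functor on $\cD$: discarding a tube deletes the
disks that lie over it. The maps $(p_{\widetilde D})^G$ are natural on $\cD$. By
Example~\ref{exmp:sections}, they define a map $s:\uA\to\Omega\cE_{\B^VA}$ up to natural
equivalence.

\begin{prop}\label{prop:compare}
Let $A$ be a non-degenerately based $\mathrm{D}_V$-algebra.
\begin{enumerate}
\item $\uA$ is a disk algebra, and $\int_U\uA\to\uA(U)$ is an equivalence for all open $U$.
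\item The map $g:\B\uA\to\cE_{\B^VA}$ induced by $s$ is a stalkwise equivalence.
\item If $\tau$ is a tube around an orbit $G/H$, then $\uA(\tau)\simeq A^H$, compatibly with the
products on $\pi_0$ when $V^H\neq0$.
\end{enumerate}
Consequently, the scanning map $p_X$ of $\uA$ is equivalent to $(p_M)^G$.
\end{prop}

\begin{proof}
The functor $\uA$ takes disjoint unions to products. Fixed points commute with realization. So the
other assertions of (1) and (2) can be checked on each simplicial level, that is, for the functors
$A_Z(U)=(\mathrm{D}_{\widetilde U}Z)^G$ with $Z$ non-degenerately based. Up to based $G$-homotopy
equivalence, $Z$ is the realization of the simplicial $G$-space $Z\cup_*\Delta[1]$, based at the free
end of the interval. Each level of this simplicial space has an isolated base point. The functors
$\mathrm{D}_{\widetilde U}$ and $\Sigma^V$ preserve based $G$-homotopies and commute with realization,
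as in \cite[\S12]{May}. So we may assume that $Z=Z'_+$.

(1) Taking centers gives a natural equivalence from $A_Z(U)$ to the space of finite invariant subsets
of $\widetilde U$ equipped with a $G$-map to $Z'$. Nearby invariant subsets of the same cardinality are
isomorphic as $G$-sets. So the space of finite invariant subsets is $\coprod_k\Conf_k(U)$, and the
labels form the restriction of a fiber bundle over $\coprod_k\Conf_k(X)$. It follows that $A_Z$ inverts
tight inclusions. Theorem~\ref{thm:SvK}, applied to the open sets $\Conf_k(D)\subset\Conf_k(U)$, gives
$\colim_{\cD(U,\varnothing)}A_Z\simeq A_Z(U)$.

(2) Let $m\in M$ have isotropy group $H$ and image $x\in X$. By excision for $\uA$, we may assume that
$M=G\times_HB$, where $B\cong V$ is an $H$-invariant ball centered at $m$. By
Lemma~\ref{lem:recognize}, we must show that
\begin{equation}\label{eq:em}
e_m:\colim_{\cD(X,X\setminus x)}A_Z\longrightarrow(\Sigma^VZ)^H=S^{V^H}\wedge Z^H
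\end{equation}
is an equivalence. Let $Y(D)\subset A_Z(D)$ be the union of the components whose centers lie in $O(D)$.
This is a system of labels, and $\iota_!Y\simeq A_Z$ by Lemma~\ref{lem:free} and the description in (1).
So the source of \eqref{eq:em} is the cofiber in \eqref{eq:stalk}. Only tubes with core in $B^H$
contribute to it, since the other tubes do not contain $x$. It is therefore the cofiber of the inclusion
\[
E'=\mathrm{Emb}^{\mathrm{fr}}(V,B\setminus m)^H\times(Z')^H\ \subset\
E=\mathrm{Emb}^{\mathrm{fr}}(V,B)^H\times(Z')^H,
\]
and \eqref{eq:em} is induced by $e_m|_E$, which is constant on $E'$.

Choose an $H$-equivariant chart $f:V\to B$ with $f(0)=m$ that preserves the framing at $0$. Choose a radial
embedding $j$ of $V$ onto its open unit ball, with derivative the identity at $0$. Contracting $V$ to the
origin makes $f$ and $j$ into $H$-fixed framed embeddings. Translations are framed by constant paths. So for
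$v$ in the closed unit disk $D(V^H)$, we get a continuous family of $H$-fixed framed embeddings
\[
f_v(w)=f(j(w)-v).
\]
The image of $f_v$ misses $m$ when $|v|=1$. Hence the family defines a map of pairs
\[
(D(V^H),S(V^H))\times(Z')^H\to(E,E').
\]
It is an equivalence on both terms, because $f_v$ has center $f(-v)$. Its composite with $e_m$ is
$(v,z)\mapsto j^{-1}(v)\wedge z$, which identifies the quotient with $S^{V^H}\wedge Z^H$. So \eqref{eq:em} is
an equivalence.

(3) With the same notation, $f$ and the augmentation give equivalences
$\uA(\tau)\cong(\int_BA)^H\simeq(\int_VA)^H\simeq A^H$. Under them, juxtaposition is induced by two $H$-fixed
framed embeddings of $V$ into complementary half-spaces. Each is homotopic to the identity as an embedding into
$V$, since $\mathrm{Emb}^{\mathrm{fr}}(V,V)^H\simeq V^H$. As the augmentation is a map of algebras,
juxtaposition is the operadic product.

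The last assertion follows from (1), (2) and Lemmas~\ref{lem:recognize} and~\ref{lem:sheaf}.
\end{proof}

\end{document}
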